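\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\ric}{Ric}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Lop}{\mathrm{L}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heat}{(\partial_t-\Delta)}

\title{A short proof of Richard's lower bound on Ricci flow invariant curvatures.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cC$ be a Ricci flow invariant cone which contains the nonnegative
curvature operators and whose elements have nonnegative Ricci curvature.
Richard proved that, along a compact Ricci flow with $|\scal|\leq A/t+B$ and
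$A<\frac14$, an initial bound $\R+\eps\Id\in\cC$ persists for a uniform time,
up to a uniform factor in front of $\eps$.

We give a short proof, made of one explicit barrier and one chain of
inequalities at a point of first contact. It uses only the upper bound on the
scalar curvature, allows any $A<\frac12$ and gives explicit constants. In
Richard's range, the factor can be taken to be $2$.
\end{abstract}

\section{Introduction and statement of the results}

Many nonnegativity conditions on the curvature survive under the Ricci flow,
see for instance \cite{Ham,BW,BS}. Negative lower bounds usually do not, and
one would like to know how fast they can deteriorate. Simon studied this
question in dimension $3$ in \cite{Sim1,Sim2}. In \cite{Ric1}, Richard treated
a whole class of conditions in all dimensions, under an a priori bound on the
scalar curvature. He applied his estimate to Gromov-Hausdorff limits and to
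manifolds of almost nonnegative curvature. The purpose of this note is to
simplify the proof of that estimate.

We first recall the terminology of \cite{Ric1}. The space of algebraic
curvature operators is denoted by $S^2_B\Lambda^2\mathbb{R}^n$, and $\Id$ is
the curvature operator of the unit sphere.

\begin{dfn}
  A nonnegativity condition is an $O(n)$-invariant closed convex cone
  $\cC\subset S^2_B\Lambda^2\mathbb{R}^n$ having $\Id$ as an interior point.
\end{dfn}

Such a cone has a well defined copy over each point of a Riemannian
$n$-manifold. We write $\R\geq_\cC-k\Id$ when $\R+k\Id\in\cC$ at every point.

\begin{dfn}
  The condition $\cC$ is invariant if the solutions of Hamilton's ODE
  $\dot\R=2Q(\R)$ which start in $\cC$ stay in $\cC$ for as long as they exist.
\end{dfn}

The quadratic map $Q$ is written out in Section \ref{sec:prel}. We prove
Richard's theorem in the following form.

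\begin{thm}\label{main}
  Given $n\geq2$, $A\in(0,\frac12)$, $B>0$ and $K>\frac{1}{1-2A}$, set
  \[T=\frac{1-2A-K^{-1}}{2\,(B+n(n-1)K)}.\]
  Let $\cC\subset S^2_B\Lambda^2\mathbb{R}^n$ be such that:
  \begin{enumerate}
  \item $\cC$ is an invariant nonnegativity condition,
  \item every nonnegative curvature operator belongs to $\cC$,
  \item every element of $\cC$ has nonnegative Ricci curvature.
  \end{enumerate}
  Let $(M^n,g(t))_{t\in[0,T')}$ be a Ricci flow on a compact manifold such that:
  \begin{enumerate}
  \item[(a)] $\R(g(0))\geq_\cC-\eps\Id$, where $\eps\in[0,1]$,
  \item[(b)] $\scal(g(t))\leq A/t+B$ for $0<t<T'$.
  \end{enumerate}
  Then $\R(g(t))\geq_\cC-K\eps\Id$ for $0\leq t<\min(T,T')$.
\end{thm}

\begin{rem}
  Theorem 1.3 of \cite{Ric1} assumes $A<\frac14$ and $|\scal|\leq A/t+B$, and
  asserts that some $K$ and $T$ depending on $n$, $A$ and $B$ will do. It
  follows from Theorem \ref{main} with
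  \[K=2,\qquad T=\frac{1-4A}{4B+8n(n-1)}.\]
  Richard reports that Simon and Schlichting knew a similar estimate.
\end{rem}

\begin{ex}
  The theorem covers nonnegative curvature operator, $2$-nonnegative curvature
  operator, and nonnegative isotropic curvature of $M\times\mathbb{R}$ or of
  $M\times\mathbb{R}^2$, see \cite{Bre,Ric1}.
\end{ex}

Richard's proof studies the operator
$\R+\eps(\varphi(t)+\alpha t\scal)\Id$, where the function $\varphi$ and the
constant $\alpha$ are left undetermined. It relies on the maximum principle
with avoidance sets of Chow and Lu \cite{CL} and on the preservation of lower
scalar curvature bounds. The error terms lead to a system of inequalities for
$\varphi$ and $\alpha$, which is solved at $t=0$ and then for a short time by
continuity.

We also shift $\R$ by a multiple of the identity, but none of these further
steps is needed. At a point where $\Lop=\R+u\Id$ first touches $\partial\cC$,
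the only unfavourable term is the product $2u\scal(\Lop)$. We bound \emph{both}
factors using the constant $\kappa=K\eps$ that we are trying to establish:
\[u\leq\kappa,\qquad 0\leq\scal(\Lop)\leq w:=\scal+n(n-1)\kappa.\]
What is left is a source term $2\kappa w$, which no longer depends on $u$.
Since $w$ is a supersolution of the heat equation, we have $\heat(tw)\geq w$.
This dictates the barrier $u=\eps+2\kappa tw$. The scalar curvature assumption
is then needed only to check that $u\leq\kappa$.

Several ingredients come from earlier work. Lower bounds containing a multiple
of $t\scal$ go back to Simon \cite[Section 4]{Sim1}, and our barrier belongs to
Richard's family, with $\alpha=2K$. We expand $Q$ around $\Lop$ rather than
around $\R$, as Richard later did for nonnegative lower bounds in
\cite[Section 1]{Ric2}. The first contact argument is the classical one behind
Hamilton's maximum principle \cite{Ham}. Replacing the unknown by its upper
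bound in a potential term is the idea of Khas'minskii's lemma \cite{Kha}. Our
contribution is the linearisation described above, which makes these
ingredients suffice.

A different approach is due to Bamler, Cabezas-Rivas and Wilking \cite{BCW},
see also the local version of Lee and Tam \cite{LT}. It needs no smallness of
$A$, but it uses heat kernel estimates, a non-collapsing assumption and a case
by case study of particular cones.

Section \ref{sec:prel} recalls the evolution equations and one algebraic
identity. Theorem \ref{main} is proved in Section \ref{sec:proof}.

\section{Preliminaries about algebraic curvature operators.}
\label{sec:prel}

In an orthonormal basis we write
$\R_{ijkl}=\langle\R(e_i\wedge e_j),e_k\wedge e_l\rangle$ and
$\ric_{ik}=\sum_p\R_{ipkp}$. Thus
$\Id_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$ and
$\scal(\Id)=n(n-1)$. Without an argument, $\ric$ and $\scal$ refer to $\R$.

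Along a Ricci flow we use Uhlenbeck's trick. The curvature operator is then a
section of a fixed bundle, in which $\cC$ and $\Id$ are independent of time and
invariant under parallel transport. The evolution equations are (see \cite{Ham}
or \cite[Chapter 2]{Bre})
\begin{equation}\label{evol}
  \heat\R=2Q(\R),\qquad \heat\scal=2|\ric|^2,
\end{equation}
where
\[2Q(\R)_{ijkl}=\sum_{p,q}\left(\R_{ijpq}\R_{klpq}
  +2\R_{ipkq}\R_{jplq}-2\R_{iplq}\R_{jpkq}\right).\]

For a symmetric endomorphism $S$ of $\mathbb{R}^n$, the curvature operator
$S\wedge\id$ is given by
\[2(S\wedge\id)_{ijkl}=S_{ik}\delta_{jl}+\delta_{ik}S_{jl}
  -S_{il}\delta_{jk}-\delta_{il}S_{jk}.\]
If $S$ has eigenvalues $\lambda_i$, then $2S\wedge\id$ has eigenvalues
$\lambda_i+\lambda_j$, $i<j$.

The next identity is due to B\"ohm and Wilking \cite[Lemma 2.1]{BW}. We include
the computation for completeness.

\begin{prop}\label{BWid}
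  For any curvature operator $\Lop$ and any $u\in\mathbb{R}$,
  \[Q(\Lop-u\Id)=Q(\Lop)-2u\ric(\Lop)\wedge\id+(n-1)u^2\Id.\]
\end{prop}
\begin{proof}
  We have $\sum_{p,q}\Lop_{ijpq}\Id_{klpq}=2\Lop_{ijkl}$ and
  $\sum_{p,q}\Lop_{ipkq}\Id_{jplq}=\ric(\Lop)_{ik}\delta_{jl}+\Lop_{iljk}$. So
  the coefficient of $s$ in $Q(\Lop+s\Id)_{ijkl}$ is
  \[2(\ric(\Lop)\wedge\id)_{ijkl}+2(\Lop_{ijkl}+\Lop_{iklj}+\Lop_{iljk}),\]
  and the last bracket vanishes by the Bianchi identity. Taking $\Lop=\Id$
  shows that $Q(\Id)=(n-1)\Id$, which is the coefficient of $s^2$.
\end{proof}

\section{Proof of Theorem \ref{main}.}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Let $N=n(n-1)$ and fix $0<\tau<\min(T,T')$. By the choice of $T$,
  \begin{equation}\label{time}
    1+2K\bigl(A+\tau(B+NK\eps)\bigr)<K.
  \end{equation}
  This is our only use of $\eps\leq1$, and \eqref{time} remains true if $\eps$
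  is slightly increased. As $\cC$ is closed, we may therefore assume that
  $\eps>0$ and that $\R(g(0))+\eps\Id$ lies in the interior of $\cC$. Set
  \[\kappa=K\eps,\qquad w=\scal+N\kappa,\qquad u=\eps+2\kappa tw,\qquad
    \Lop=\R+u\Id.\]
  On $M\times[0,\tau]$, assumption (b), \eqref{time} and \eqref{evol} give
  \begin{equation}\label{barrier}
    u\leq\kappa,\qquad \heat u=2\kappa w+4\kappa t|\ric|^2\geq2\kappa w.
  \end{equation}
  Since $\R+\kappa\Id=\Lop+(\kappa-u)\Id$, it suffices to show that $\Lop$ stays
  in the interior of $\cC$ on $M\times[0,\tau]$.

  Otherwise, there is a first time $t_0\in(0,\tau]$ at which $\Lop$ meets
  $\partial\cC$, say at $x_0$. Choose a nonzero linear form $\psi$ on the fibre
  at $x_0$ with $\psi\geq0$ on $\cC$ and $\psi(\Lop(x_0,t_0))=0$. As $\Id$ is an
  interior point, we can normalise $\psi(\Id)=1$. Four facts hold at
  $(x_0,t_0)$.
  \begin{enumerate}
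  \item[(i)] $\psi(\heat\Lop)\leq0$. Indeed, extend $\psi$ by parallel transport
    along the $g(t_0)$-geodesics from $x_0$, independently of time. The function
    $\psi(\Lop)$ is then nonnegative for $t\leq t_0$ and vanishes at
    $(x_0,t_0)$.
  \item[(ii)] $\psi(Q(\Lop))\geq0$, because the solution of Hamilton's ODE
    starting at $\Lop$ stays in $\cC$.
  \item[(iii)] $\psi(2\ric(\Lop)\wedge\id)\leq\scal(\Lop)$. Indeed, the
    eigenvalues $\lambda_i$ of $\ric(\Lop)$ are nonnegative, so
    $\lambda_i+\lambda_j\leq\scal(\Lop)$ for $i\neq j$. Hence
    $\scal(\Lop)\Id-2\ric(\Lop)\wedge\id$ is a nonnegative curvature operator,
    and it lies in $\cC$.
  \item[(iv)] $0\leq\scal(\Lop)=\scal+Nu\leq w$, because $\Lop\in\cC$ and
    $u\leq\kappa$. In particular $u=\eps+2\kappa t_0w>0$, and
    $u\scal(\Lop)\leq\kappa w$.
  \end{enumerate}
  Combining these facts with \eqref{evol}, \eqref{barrier} and Proposition
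  \ref{BWid}, we get
  \begin{align*}
    0\geq\psi(\heat\Lop)&=2\psi(Q(\Lop-u\Id))+\heat u\\
     &\geq-2u\scal(\Lop)+2(n-1)u^2+2\kappa w\\
     &\geq2(n-1)u^2>0,
  \end{align*}
  a contradiction.
\end{proof}

\end{document}
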